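\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Sp}{\mathrm{S}^+}
\newcommand{\Op}{\mathrm{O}^+}
\newcommand{\Up}{\mathrm{U}^+}
\newcommand{\Qaut}{\mathrm{Qaut}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dfc}{def}

\title{Instability of Quantum Permutations and Free Quantum Groups}
\author{Claude}
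\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $N\geq 4$, an $N\times N$ array of matrices which almost
satisfies the relations of a quantum permutation need not be close to a quantum
permutation, in the operator norm or in any Schatten $p$-norm with $p>1$. We also
show that the $\Cst$-algebras of the free orthogonal and free unitary quantum
groups are not weakly semiprojective for any $N\geq 2$. As an application, we
determine the finite trees whose quantum automorphism groups are stable.
\end{abstract}

\maketitle

\section{Introduction}

The free quantum groups of Wang \cite{Wan95,Wan98} are given by short lists of
relations. The $\Cst$-algebra of the quantum permutation group $\Sp_N$ is
generated by the entries of a \emph{magic unitary}, or quantum permutation
matrix, i.e., an $N\times N$ matrix of projections in which every row and every
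column adds up to $1$. The $\Cst$-algebra of the free unitary quantum group
$\Up_N$ is generated by the entries of a \emph{biunitary}, i.e., a matrix $u$ such
that $u$ and $\overline u=(u_{ij}^*)$ are unitary. Adding the relation
$u=\overline u$ gives the free orthogonal quantum group $\Op_N$.

Matrix solutions of these relations are hard to write down, and one often looks
for them numerically, with the Sinkhorn-type algorithms of
\cite{BN17,BeN17,NSW23}; see \cite{Web23} for a survey. Such algorithms return
approximate solutions, and this raises the question of \emph{stability}: is an
approximate solution close to an exact one? For matrices of a fixed size the
answer is yes, by compactness. The problem is whether the bound can be made
independent of the size. In the language of $\Cst$-algebras, one asks whether
$\C(\Sp_N)$, $\C(\Op_N)$ and $\C(\Up_N)$ are \emph{matricially stable}, or even
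\emph{weakly semiprojective}, the latter meaning that the entries may be taken
from arbitrary $\Cst$-algebras \cite{Lor97,ESS20}.

The answer is yes if one keeps only the conditions on the rows of a magic
unitary, or only the unitarity of $u$ \cite{Bla85}. For groups, the standard
source of negative answers goes back to Voiculescu's almost commuting unitaries
\cite{Voi83}. It is an obstruction living in $K_0$, or in even cohomology
\cite{EL89,Dad21}; see \cite{FW26,LS26} for recent developments. The free quantum
groups offer no such class, since their $K_0$-groups are generated by the unit
and, for $\Sp_N$, the entries of the magic unitary \cite{Vgt11,VV13,Vgt17}. To our
knowledge, matricial stability of $\C(\Sp_N)$ had not been decided for any
$N\geq4$. The main result of this article decides it for all $N$.

\begin{theorem}\label{thm:A}
Let $N\geq4$. There are $N\times N$ matrices $u^{(k)}$, $k\geq2$, with
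self-adjoint entries in $M_{4k}(\mathbb C)$, such that
\begin{enumerate}
\item every row and every column of $u^{(k)}$ adds up to $1$;
\item $\|(u^{(k)}_{ij})^2-u^{(k)}_{ij}\|=O(1/k)$ for all $i,j$;
\item for all large $k$, every magic unitary $u'$ with entries in
$M_{4k}(\mathbb C)$ satisfies $\max_{i,j}\|u^{(k)}_{ij}-u'_{ij}\|\geq 1/50$.
\end{enumerate}
Consequently, $\C(\Sp_N)$ is matricially stable if and only if $N\leq3$.
\end{theorem}

The proof passes to the Fourier basis of the Klein four-group. In this basis the
entries of a $4\times4$ magic unitary commute up to a bicharacter, as found by
Banica and Bichon \cite{BB09}. Cancelling the bicharacter with Pauli matrices
produces commuting matrices, to which we apply the signature obstruction of Choi
\cite{Cho88}, in the form used by Hastings and Loring \cite{HL10}. The passage to
larger $N$ rests on the fact that a projection of small norm is zero.

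The entries of a biunitary are not projections, and so the orthogonal and unitary
cases require another obstruction. We show that $\det u\cdot\det\overline u$ is
constant along every path of biunitary matrices, whereas it can wind around the
origin along a loop of almost biunitary ones. This gives the following theorem.

\begin{theorem}\label{thm:B}
The $\Cst$-algebras $\C(\Op_N)$ and $\C(\Up_N)$ are weakly semiprojective if and
only if $N=1$. If $B$ is a noncommutative finite dimensional $\Cst$-algebra with
a faithful tracial state $\tau$, then the $\Cst$-algebra of its quantum
automorphism group $\mathrm{Aut}^+(B,\tau)$ is not weakly semiprojective.
\end{theorem}

In particular, no procedure that depends continuously on its input can round
almost biunitary matrices to biunitary ones with a dimension-free error bound
(Corollary \ref{cor:rounding}). As an application of Theorem \ref{thm:A}, we
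settle the stability problem for the quantum automorphism groups of a class of
graphs.

\begin{theorem}\label{thm:C}
For a finite tree $T$, the following are equivalent\textup{:}
\begin{enumerate}
\item $\C(\Qaut(T))$ is weakly semiprojective;
\item $\C(\Qaut(T))$ is matricially stable;
\item no vertex of $T$ has four isomorphic branches.
\end{enumerate}
\end{theorem}

The article is arranged as follows. Section \ref{sec:def} contains the
definitions and the construction of the matrices $u^{(k)}$. Theorem \ref{thm:A}
is proved in Section \ref{sec:perm} and Theorem \ref{thm:B} in Section
\ref{sec:unitary}. Graphs are treated in Section \ref{sec:graphs}, where we prove
Theorem \ref{thm:C}. Appendix \ref{app} records some standard permanence
properties of weak semiprojectivity.

We close with the nearest earlier results and the limits of ours. The algebras
$\C(\Sp_4)$ and $\C(\Op_2)$ are subhomogeneous with three dimensional spectrum
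\cite{BC08,KOT22,Zak91,Ban96}, so the work of Enders \cite{End16} shows that these
two are not semiprojective. This is weaker than the failure of matricial
stability or of weak semiprojectivity, and it does not by itself give anything
for larger $N$, because semiprojectivity does not pass to quotients. The first
triples of almost commuting self-adjoint matrices that are far from commuting
ones are due to Voiculescu and Davidson; see \cite{Dav85}. Our determinant
obstruction is an analogue of the vanishing of characteristic classes in families
of flat bundles \cite{BR15}, and a similar stationarity of the determinant
appears for Hadamard matrices in \cite{BZ15}. We do not decide whether
$\C(\Op_N)$ and $\C(\Up_N)$ are matricially stable, and we prove nothing about the
normalized Hilbert--Schmidt norm.

\subsection*{Notations}
All $\Cst$-algebras of quantum groups are the full ones, and $\|\cdot\|$ is the
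operator norm. We write $M_d$ for $M_d(\mathbb C)$ and $O(1/k)$ for a term of
norm at most $C/k$, with $C$ independent of $k$. The signature $\sig(D)$ of a
self-adjoint matrix $D$ is the number of its positive eigenvalues minus the
number of its negative ones. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$,
and $\sigma_0=1$. A triple $(a,b,c)$ is \emph{cyclic} if it is a cyclic
permutation of $(1,2,3)$, in which case $\sigma_a\sigma_b=i\sigma_c$.

\section{Almost magic unitaries - definitions and examples}\label{sec:def}

For a sequence $(A_k)$ of unital $\Cst$-algebras, let
$Q(A_k)=\prod_kA_k/\bigoplus_kA_k$ denote the quotient of the bounded sequences by
the null sequences.

\begin{definition}\label{def:stable}
Let $A$ be a unital $\Cst$-algebra. A \emph{lift} of a unital $*$-homomorphism
$\psi:A\to Q(A_k)$ consists of unital $*$-homomorphisms $\psi_k:A\to A_k$,
defined for all large $k$, such that $(\psi_k(a))_k$ represents $\psi(a)$ for
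each $a\in A$. We call $A$ \emph{weakly semiprojective} if every such $\psi$ has a
lift. We call $A$ \emph{matricially stable} if this holds whenever the $A_k$ are
matrix algebras.
\end{definition}

For a square matrix $u$ over a unital $\Cst$-algebra, let $\dfc(u)$ be the largest
of the numbers
\[
\|u_{ij}-u_{ij}^*\|,\quad\|u_{ij}^2-u_{ij}\|,\quad
\Bigl\|\sum_lu_{il}-1\Bigr\|,\quad\Bigl\|\sum_lu_{lj}-1\Bigr\|.
\]
A sequence of $N\times N$ matrices over $A_k$ with $\dfc\to0$ is bounded, and it
defines a magic unitary over $Q(A_k)$. Thus $\C(\Sp_N)$ is matricially stable
exactly when every such sequence over matrix algebras is asymptotic to a
sequence of magic unitaries.

We index the rows and columns of $4\times4$ matrices by the Klein four-group
$K=\{0,1,2,3\}$, in which $a+a=0$ and $1+2=3$. Let $\chi(a,g)=-1$ if $a$ and $g$
are distinct and nonzero, and $\chi(a,g)=1$ otherwise. Then $\chi$ is a symmetric
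nondegenerate bicharacter on $K$, and
\[
\sigma_g\sigma_a\sigma_g=\chi(a,g)\sigma_a,\qquad a,g\in K.
\]

\begin{example}\label{ex:pauli}
This is the Pauli model of \cite{BC08}. For $x\in\mathrm{SO}(3)$ and $g,h\in K$,
let
\[
U(x)_{gh}=\frac14\Bigl(1-\sum_{a,b=1}^3\chi(a,g)\chi(b,h)\,
x_{ab}\,\sigma_a\otimes\sigma_b\Bigr)\in M_2\otimes M_2.
\]
Since $\sum_g\chi(a,g)=0$ for $a\neq0$, the rows and columns of $U(x)$ add up to
$1$. Choose $y\in\mathrm{SU}(2)$ with $y\sigma_by^*=\sum_ax_{ab}\sigma_a$. Then
$U(x)_{gh}$ is the conjugate, by $\sigma_gy\otimes\sigma_h$, of
$\frac14(1-\sum_b\sigma_b\otimes\sigma_b)$, which is the projection onto the
antisymmetric tensors. Hence $U(x)$ is a magic unitary.
\end{example}

We shall replace the numbers $x_{ab}$ by almost commuting matrices. For
$k\geq2$, let $J_1,J_2,J_3\in M_k$ be the self-adjoint generators of the
$k$-dimensional irreducible representation of $\mathrm{SU}(2)$. They satisfy
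$[J_a,J_b]=iJ_c$ for cyclic $(a,b,c)$ and $\sum_cJ_c^2=(k^2-1)/4$. We put
\[
n_c=\frac{2J_c}{\sqrt{k^2-1}},\qquad D=\sum_{c=1}^3n_c\otimes\sigma_c,
\]
leaving the dependence on $k$ implicit. Then
\begin{equation}\label{eq:fuzzy}
n_1^2+n_2^2+n_3^2=1,\qquad[n_a,n_b]=O(1/k).
\end{equation}

\begin{lemma}\label{lem:fuzzy}
\leavevmode
\begin{enumerate}
\item Let $P$ be a polynomial in three noncommuting variables, with coefficients
in $M_d$ that commute with the variables. If $P$ vanishes at every point of the
unit sphere of $\mathbb R^3$, then $P(n_1,n_2,n_3)=O(1/k)$.
\item The matrix $D$ has the eigenvalue $\sqrt{(k-1)/(k+1)}$ with multiplicity
$k+1$ and the eigenvalue $-\sqrt{(k+1)/(k-1)}$ with multiplicity $k-1$. In
particular, $\sig(D)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d=1$ in (1). A commutative polynomial that vanishes on the sphere
is divisible by $t_1^2+t_2^2+t_3^2-1$. So $P$ lies in the two-sided ideal
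generated by this element and the commutators $[t_a,t_b]$. Since $\|n_c\|\leq1$,
the claim follows from \eqref{eq:fuzzy}.

For (2), let $j=(k-1)/2$. The operator $\sum_cJ_c\otimes\sigma_c$ equals
$\sum_c(J_c\otimes1+\frac12\,1\otimes\sigma_c)^2-j(j+1)-\frac34$. It therefore
acts as $j$ on the component of spin $j+\frac12$, of dimension $k+1$, and as
$-(j+1)$ on the component of spin $j-\frac12$, of dimension $k-1$.
\end{proof}

\begin{example}\label{ex:main}
Let $\gamma=1/\sqrt2$. The rotation $x(t)\in\mathrm{SO}(3)$ through the angle
$\pi/4$ about a unit vector $t\in\mathbb R^3$ has entries
\begin{equation}\label{eq:rot}
\begin{gathered}
x_{aa}=\gamma+(1-\gamma)t_a^2,\\
x_{ab}=(1-\gamma)t_at_b-\gamma t_c,\qquad
x_{ba}=(1-\gamma)t_at_b+\gamma t_c,
\end{gathered}
\end{equation}
for cyclic $(a,b,c)$. Let $X_{ab}\in M_k$, $1\leq a,b\leq3$, be the self-adjoint
matrices obtained from these formulas by replacing $t_c$ with $n_c$ and $t_at_b$
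with $\frac12(n_an_b+n_bn_a)$. We define
\[
u^{(k)}_{gh}=\frac14\Bigl(1-\sum_{a,b=1}^3\chi(a,g)\chi(b,h)\,
X_{ab}\otimes\sigma_a\otimes\sigma_b\Bigr)\in M_{4k},\qquad g,h\in K.
\]
These entries are self-adjoint, and the rows and columns add up to $1$. By
Example \ref{ex:pauli} and Lemma \ref{lem:fuzzy}(1),
\[
(u^{(k)}_{gh})^2-u^{(k)}_{gh}=O(1/k).
\]
The same lemma gives $\sum_bX_{ab}^2=1+O(1/k)$, so $\|X_{ab}\|\leq1+O(1/k)$. For
$N>4$, we use the same symbol for the $N\times N$ matrix $u^{(k)}\oplus I_{N-4}$.
\end{example}

\section{Instability of the quantum permutation group}\label{sec:perm}

In this section we attach a self-adjoint matrix to each $4\times4$ array of
self-adjoint matrices. Its signature vanishes for magic unitaries but not for
the arrays of Example \ref{ex:main}.

\begin{definition}\label{def:bott}
Let $u=(u_{gh})_{g,h\in K}$ have self-adjoint entries in $M_d$. For $a,b\in K$, let
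\[
v_{ab}=\frac14\sum_{g,h\in K}\chi(a,g)\chi(b,h)u_{gh}.
\]
For cyclic $(a,b,c)$, let
\[
w_c=\frac1{2i}\bigl([v_{ab},v_{bb}]-[v_{aa},v_{ba}]\bigr).
\]
Finally, let
\[
\mathcal B(u)=\sum_{c=1}^3w_c\otimes\sigma_c\otimes\sigma_c\in M_{4d}.
\]
All these matrices are self-adjoint.
\end{definition}

The next lemma is due to Banica and Bichon \cite{BB09}. We include the short
proof.

\begin{lemma}\label{lem:twist}
If $u$ is a magic unitary, then $\|v_{ab}\|\leq1$ and
\begin{equation}\label{eq:twist}
v_{ab}v_{a'b'}=\chi(a,a')\chi(b,b')\,v_{a'b'}v_{ab},
\qquad a,a',b,b'\in\{1,2,3\}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $(\frac12\chi(a,g))_{a,g}$ is orthogonal and $u$ is unitary. So $v$ is
unitary and $\|v_{ab}\|\leq1$. The conditions on the row and column sums give
$v_{a0}=v_{0a}=0$ for $a\neq0$. The projections in a row of $u$ are mutually
orthogonal, so for $b,b',c\in K$,
\[
\sum_{a\in K}v_{ab}v_{a+c,b'}
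=\frac14\sum_{g,h,h'}\chi(c,g)\chi(b,h)\chi(b',h')u_{gh}u_{gh'}=v_{c,b+b'}.
\]
The columns give, in the same way, $\sum_bv_{ab}v_{a',b+c}=v_{a+a',c}$. When
$a,a',b,b'$ are nonzero, these identities become
\begin{align*}
v_{ab}v_{a'b'}+v_{a'b}v_{ab'}&=v_{a+a',b+b'}&&\text{if }a\neq a',\\
v_{ab}v_{a'b'}+v_{ab'}v_{a'b}&=v_{a+a',b+b'}&&\text{if }b\neq b'.
\end{align*}
Taking $b=b'$ in the first and $a=a'$ in the second shows that distinct entries
in a common column or row anticommute. If $a\neq a'$ and $b\neq b'$, then
subtracting one identity from the other shows that $v_{a'b}$ and $v_{ab'}$
commute. These statements together are \eqref{eq:twist}.
\end{proof}

\begin{proposition}\label{prop:exact}
If $u$ is a magic unitary over $M_d$, then $\sig\mathcal B(u)=0$.
\end{proposition}

\begin{proof}
Give $v_{ab}$ the degree $(a,b)\in K\times K$. Every monomial in $w_c$ has degree
$(c,0)$. Since $\chi$ is a bicharacter, \eqref{eq:twist} gives
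$w_cw_{c'}=\chi(c,c')w_{c'}w_c$. The Pauli matrices satisfy the same relations, so
the three self-adjoint matrices $z_c=w_c\otimes\sigma_c$ commute. Diagonalizing
them simultaneously shows that $\mathcal B(u)=\sum_cz_c\otimes\sigma_c$ is a direct
sum of self-adjoint $2\times2$ matrices of trace zero. Each of these has
signature zero.
\end{proof}

\begin{proposition}\label{prop:approx}
Every eigenvalue of $\mathcal B(u^{(k)})$ has absolute value at least $1-O(1/k)$,
and $\sig\mathcal B(u^{(k)})=16$ for all large $k$.
\end{proposition}

\begin{proof}
For $u^{(k)}$ we have $v_{ab}=-X_{ab}\otimes\sigma_a\otimes\sigma_b$ whenever
$a,b\neq0$. Therefore $w_c=F_c\otimes\sigma_c\otimes1$, where
\[
F_c=\tfrac12(X_{ab}X_{bb}+X_{bb}X_{ab})-\tfrac12(X_{aa}X_{ba}+X_{ba}X_{aa})
\]
for cyclic $(a,b,c)$, and
\[
\mathcal B(u^{(k)})=\sum_cF_c\otimes\sigma_c\otimes1\otimes\sigma_c\otimes\sigma_c.
\]
The three matrices $\sigma_c\otimes\sigma_c$ in the last two legs commute. Their
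joint eigenvalues are the four triples $(-\chi(c,g))_{c=1,2,3}$, $g\in K$. On the
eigenspace labelled by $g$, the matrix $\mathcal B(u^{(k)})$ becomes
$-\sum_cF_c\otimes\sigma_g\sigma_c\sigma_g\otimes1$. Hence $\mathcal B(u^{(k)})$ is
unitarily equivalent to the direct sum of eight copies of
\[
D_1=-\sum_cF_c\otimes\sigma_c.
\]

We compare $D_1$ with $D$. The matrix $F_c$ is a polynomial in $n_1,n_2,n_3$. By
\eqref{eq:rot}, the value of this polynomial at a unit vector $t$ is
\begin{align*}
f_c(t)&=x_{ab}x_{bb}-x_{aa}x_{ba}\\
&=(1-\gamma)^2t_at_b(t_b^2-t_a^2)-\gamma t_c\bigl(2\gamma+(1-\gamma)(1-t_c^2)\bigr).
\end{align*}
After multiplying by $t_c$ and summing over the cyclic triples, the first terms
cancel. Since $2\gamma^2=1$, we obtain
\[
-\sum_ct_cf_c(t)=1+\gamma(1-\gamma)\Bigl(1-\sum_ct_c^4\Bigr).
\]
For vectors $p,q\in\mathbb R^3$, half the anticommutator of $\sum_cp_c\sigma_c$ and
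$\sum_cq_c\sigma_c$ is the scalar $\sum_cp_cq_c$. So, with $D_s=(1-s)D+sD_1$,
Lemma \ref{lem:fuzzy}(1) gives
\[
\tfrac12(D_sD+DD_s)=
\Bigl(1+s\gamma(1-\gamma)\Bigl(1-\sum_cn_c^4\Bigr)\Bigr)\otimes1+O(1/k).
\]
The error is uniform in $s\in[0,1]$, as both sides are affine in $s$. Moreover,
$\sum_cn_c^4\leq\sum_cn_c^2=1$. If $\xi$ is a unit eigenvector of $D_s$ with
eigenvalue $\lambda$, it follows that
\[
\lambda\langle D\xi,\xi\rangle\geq1-O(1/k).
\]
Since $\|D\|=1+O(1/k)$, we get $|\lambda|\geq1-O(1/k)$. For large $k$, the path
$D_s$ thus consists of invertible self-adjoint matrices, and
$\sig(D_1)=\sig(D)=2$ by Lemma \ref{lem:fuzzy}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assertions (1) and (2) were checked in Example \ref{ex:main}. For (3), suppose
that $u'$ is a magic unitary over $M_{4k}$ with
\[
\delta:=\max_{i,j}\|u^{(k)}_{ij}-u'_{ij}\|<1/50.
\]
Wherever $u^{(k)}$ has the entry $0$, the entry of $u'$ is a projection of norm
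less than $1$, and hence is $0$. So the upper left $4\times4$ block of $u'$ is a
magic unitary, and we may assume that $N=4$.

Let $v'_{ab}$ and $w'_c$ be the matrices that Definition \ref{def:bott} attaches
to $u'$, and $v_{ab}$, $w_c$ those attached to $u^{(k)}$. For $a,b\neq0$ we have
\[
\|v_{ab}-v'_{ab}\|\leq4\delta,\qquad\|v'_{ab}\|\leq1,\qquad
\|v_{ab}\|\leq1+O(1/k).
\]
It follows that $\|w_c-w'_c\|\leq16\delta+O(1/k)$, and so
\[
\|\mathcal B(u^{(k)})-\mathcal B(u')\|\leq\tfrac{48}{50}+O(1/k).
\]
By Proposition \ref{prop:approx}, for large $k$ the segment joining
$\mathcal B(u^{(k)})$ to $\mathcal B(u')$ consists of invertible self-adjoint
matrices. Hence $\sig\mathcal B(u')=16$, which contradicts Proposition
\ref{prop:exact}.

Thus $\C(\Sp_N)$ is not matricially stable for $N\geq4$. For $N\leq3$, the algebra
$\C(\Sp_N)=\C(\mathrm S_N)$ is finite dimensional \cite{Wan98}, and so is weakly
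semiprojective by Lemma \ref{lem:perm}(1).
\end{proof}

\begin{corollary}
Let $N\geq4$ and $1<p<\infty$. The relations of an $N\times N$ magic unitary are
not stable with respect to the unnormalized Schatten $p$-norm. In particular,
they are not stable with respect to the Frobenius norm.
\end{corollary}

\begin{proof}
The matrices $(u^{(k)}_{ij})^2-u^{(k)}_{ij}$ have size $4k$ and operator norm
$O(1/k)$. So their Schatten $p$-norms are at most a constant times $k^{1/p-1}$,
which tends to $0$. The Schatten $p$-norm dominates the operator norm, so the
lower bound in Theorem \ref{thm:A}(3) remains valid for it.
\end{proof}

\begin{remark}
One may prefer the entries to be projections and the row and column sums to be
approximate. Replacing each entry of $u^{(k)}$ by its spectral projection for
$[\frac12,\infty)$ changes it by $O(1/k)$ and gives examples of this kind.
\end{remark}

\section{Instability of the free orthogonal and unitary quantum groups}
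\label{sec:unitary}

We begin with a constraint on the biunitaries $u\in M_N(M_d)$. Determinants are
taken in $M_{Nd}$.

\begin{proposition}\label{prop:det}
The function $u\mapsto\det u\cdot\det\overline u$ is locally constant on the set
of biunitaries in $M_N(M_d)$.
\end{proposition}

\begin{proof}
Let $u(s)$ be a smooth path of biunitaries. Since $u^{-1}=u^*$ and
$\overline u^{\,-1}=\overline u^{\,*}$, the logarithmic derivative of
$\det u\cdot\det\overline u$ is
\[
\Tr(u^*\dot u)+\Tr(\overline u^{\,*}\dot{\overline u})
=\sum_{i,j}\Tr\bigl(u_{ij}^*\dot u_{ij}+u_{ij}\dot u_{ij}^*\bigr)
=\frac{\mathrm d}{\mathrm ds}\Tr(u^*u)=0.
\]
The biunitaries form a real algebraic set, and every such set is a finite union
of connected smooth submanifolds \cite[Proposition 2.9.10]{BCR98}. So the function
takes finitely many values. Being continuous, it is locally constant.
\end{proof}

For a loop $y$ of invertible matrices, let $\wind(y)$ be the winding number of
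$\det y$. Proposition \ref{prop:det} shows that
\begin{equation}\label{eq:wind}
\wind(u)+\wind(\overline u)=0
\end{equation}
for every continuous loop $u$ of biunitaries.

Let $x_0,\dots,x_3$ be the coordinate functions on the unit sphere
$S^3\subset\mathbb R^4$. The unitary $g=x_0+i\sum_cx_c\sigma_c$ identifies $S^3$
with $\mathrm{SU}(2)$, and its class generates $K_1(\C(S^3))\cong\mathbb Z$. For a
unitary matrix $y$ over $\C(S^3)$, we define the integer $\deg y$ by
$[y]=(\deg y)[g]$.

We next imitate $S^3$ by a loop of almost commuting matrices. Let
$A_k=\C(\mathbb R/2\pi\mathbb Z,M_k)$. Define self-adjoint elements
$\xi_0,\dots,\xi_3$ of $A_k$ by $\xi_0(s)=\cos s$ and
\[
(\xi_1,\xi_2,\xi_3)(s)=
\begin{cases}
\sin s\cdot(n_1,n_2,n_3)&0\leq s\leq\pi,\\
\sin s\cdot(0,0,1)&\pi\leq s\leq2\pi.
\end{cases}
\]
By \eqref{eq:fuzzy}, their squares add up to $1$ and their commutators are
$O(1/k)$. So there is a unital $*$-homomorphism $\psi:\C(S^3)\to Q(A_k)$ sending
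$x_\mu$ to the class of $\xi_\mu$. We also write $\psi$ for its amplifications to
matrices.

\begin{lemma}\label{lem:loop}
Let $y$ be a unitary matrix over $\C(S^3)$, and let $(y_k)$ be a bounded sequence
of matrices over $A_k$ representing $\psi(y)$. Then, for all large $k$, the loop
$y_k$ is invertible and $\wind(y_k)=\deg y$.
\end{lemma}

\begin{proof}
The matrices $y_k^*y_k-1$ and $y_ky_k^*-1$ tend to zero, so $y_k$ is invertible for
large $k$. Up to finitely many terms, the sequence $(\wind y_k)$ does not depend
on the representative. It is unchanged by small perturbations of $y$, hence by
homotopies, and it is additive under direct sums. It therefore defines a
homomorphism $K_1(\C(S^3))\to\prod\mathbb Z/\bigoplus\mathbb Z$, and it is enough to
treat $y=g$.

We take $y_k=\xi_0\otimes1+i\sum_c\xi_c\otimes\sigma_c$. For $0\leq s\leq\pi$, this is
$\cos s+i\sin s\cdot D$. An eigenvalue $\lambda$ of $D$ contributes the path
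$\cos s+i\lambda\sin s$, whose argument changes by $\pi$ times the sign of
$\lambda$. The total change in the argument of the determinant is
$\pi\sig(D)=2\pi$. For $\pi\leq s\leq2\pi$, the determinant is constantly $1$. Hence
$\wind(y_k)=1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A$ be a unital $\Cst$-algebra and $u\in M_N(A)$ a biunitary. Suppose that
there is a unital $*$-homomorphism $\varphi:A\to M_d(\C(S^3))$ with
\[
\deg\varphi(u)+\deg\varphi(\overline u)\neq0.
\]
Then $A$ is not weakly semiprojective.
\end{theorem}

\begin{proof}
Suppose that $\psi\circ\varphi:A\to Q(M_d(A_k))$ has a lift $(\psi_k)$. Then
$\psi_k(u)$ is a loop of biunitaries, whose entrywise adjoint is
$\psi_k(\overline u)$. By Lemma \ref{lem:loop}, for large $k$,
\[
\wind\psi_k(u)+\wind\psi_k(\overline u)=\deg\varphi(u)+\deg\varphi(\overline u)\neq0.
\]
This contradicts \eqref{eq:wind}.
\end{proof}

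\begin{example}\label{ex:orth}
The following is a form of the matrix model of $\Op_2\cong\mathrm{SU}_{-1}(2)$
\cite{Zak91,Ban96}. Let $\varepsilon=\sigma_3\sigma_1$, a real antisymmetric matrix,
and
\[
T_0=1\otimes\sigma_3,\quad T_1=\sigma_3\otimes\sigma_1,\quad
T_2=\sigma_1\otimes\sigma_1,\quad T_3=\varepsilon\otimes\sigma_3.
\]
We regard $o=\sum_\mu x_\mu T_\mu$ as a $2\times2$ matrix over $M_2(\C(S^3))$, the
matrix indices being in the first leg. The first legs are real and the second
legs are self-adjoint, so $o=\overline o$. The matrices $E_c=T_0T_c$ are
\[
E_1=\sigma_3\otimes\varepsilon,\qquad E_2=\sigma_1\otimes\varepsilon,\qquad
E_3=\varepsilon\otimes1.
\]
They are skew-adjoint, they anticommute, and they satisfy $E_c^2=-1$ and
$E_1E_2=-E_3$. These are the relations of $i\sigma_1,i\sigma_2,i\sigma_3$, which have
only one irreducible representation. Hence $T_0o=x_0+\sum_cx_cE_c$ is conjugate to
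$g\oplus g$ by a constant unitary. So $o$ is unitary and $\deg o=2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $N\geq2$, the matrix $o\oplus I_{N-2}$ is unitary with self-adjoint entries. It
defines $*$-homomorphisms $\varphi$ from $\C(\Op_N)$ and from $\C(\Up_N)$ to
$M_2(\C(S^3))$, for which $\deg\varphi(u)+\deg\varphi(\overline u)=4$. So Theorem
\ref{thm:criterion} applies. For $N=1$ the two algebras are $\mathbb C^2$ and
$\C(S^1)$. These are weakly semiprojective, the first by Lemma \ref{lem:perm}(1)
and the second by polar decomposition.

Now let $B$ be noncommutative. Choose a basis of $B$ that consists of
self-adjoint elements and is orthonormal for $\tau$. In this basis, the
fundamental representation $u$ of $\mathrm{Aut}^+(B,\tau)$ is unitary and has
self-adjoint entries. The group $\mathrm{SU}(2)$ embeds in the unitary group of a
matrix block of $B$, and acts on $B$ by conjugation, preserving $\tau$. By the
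universal property \cite{Wan98}, this action gives a unital $*$-homomorphism
$\varphi:\C(\mathrm{Aut}^+(B,\tau))\to\C(S^3)$ such that
$\varphi(u)=\varphi(\overline u)$ is a nontrivial representation of
$\mathrm{SU}(2)$.

It remains to see that such a representation has positive degree. Let $\rho_m$ be
the irreducible representation of dimension $m+1$, so that $\deg\rho_0=0$ and
$\deg\rho_1=1$. The identity $\rho_m\otimes\rho_1=(\rho_m\otimes1)(1\otimes\rho_1)$ and
the Clebsch--Gordan rule give
\[
\deg\rho_{m+1}+\deg\rho_{m-1}=2\deg\rho_m+(m+1).
\]
Hence $\deg\rho_m=\binom{m+2}{3}>0$ for $m\geq1$, and Theorem \ref{thm:criterion}
applies again.
\end{proof}

In terms of matrices, the obstruction reads as follows.

\begin{corollary}\label{cor:rounding}
Let $N\geq2$. There are continuous loops $o^{(k)}$ in $M_N(M_{2k})$, with
self-adjoint entries and with $(o^{(k)})^*o^{(k)}=1+O(1/k)$, such that for all
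large $k$ every continuous loop $u'$ of biunitaries in $M_N(M_{2k})$ satisfies
\[
\max_{i,j,s}\|o^{(k)}_{ij}(s)-u'_{ij}(s)\|>\frac1{2N}.
\]
\end{corollary}

\begin{proof}
Let $o^{(k)}=\bigl(\sum_\mu T_\mu\otimes\xi_\mu\bigr)\oplus I_{N-2}$. Its entries are
self-adjoint, and it is unitary up to $O(1/k)$ by Example \ref{ex:orth} and
\eqref{eq:fuzzy}. By Lemma \ref{lem:loop}, $\wind(o^{(k)})=2$ for large $k$. If the
inequality fails, then both $u'$ and $\overline{u'}$ stay within $1/2$ of
$o^{(k)}$. For large $k$, both then have winding number $2$, contradicting
\eqref{eq:wind}.
\end{proof}

\section{Applications to quantum symmetries of graphs}\label{sec:graphs}

Let $\Gamma$ be a finite simple graph with adjacency matrix $A_\Gamma$. The algebra
$\C(\Qaut(\Gamma))$ of its quantum automorphism group is the universal
$\Cst$-algebra generated by the entries of a magic unitary that commutes with
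$A_\Gamma$.

\begin{proposition}\label{prop:graph}
Suppose that the vertex set of $\Gamma$ is a disjoint union $(Y\times K)\sqcup Z$,
with $Y$ nonempty, such that
\begin{enumerate}
\item the four sets $Y\times\{g\}$ induce the same graph on $Y$, and no edge joins
two different ones;
\item for $y\in Y$ and $z\in Z$, whether $(y,g)$ is adjacent to $z$ does not depend
on $g$.
\end{enumerate}
Then $\C(\Qaut(\Gamma))$ is not matricially stable.
\end{proposition}

\begin{proof}
Let $U^{(k)}=(I_Y\otimes u^{(k)})\oplus I_Z$, where $u^{(k)}$ is the $4\times4$ matrix
of Example \ref{ex:main}. Then $\dfc(U^{(k)})\to0$. The matrix $U^{(k)}$ commutes with
$A_\Gamma$, by (1), (2) and the fact that the rows and columns of $u^{(k)}$ add up to
$1$. So the sequence $(U^{(k)})$ defines a unital $*$-homomorphism
$\C(\Qaut(\Gamma))\to Q(M_{4k})$.

A lift would give magic unitaries $U'^{(k)}$ with $\|U^{(k)}-U'^{(k)}\|\to0$. For large
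$k$, the entries of $U'^{(k)}$ would vanish wherever those of $U^{(k)}$ do. The block
of $U'^{(k)}$ indexed by $\{y\}\times K$, for a fixed $y\in Y$, would then be a magic
unitary whose distance from $u^{(k)}$ tends to zero. This contradicts Theorem
\ref{thm:A}.
\end{proof}

\begin{example}
Proposition \ref{prop:graph} applies to every graph with four isomorphic
connected components, and to every graph with four distinct vertices having the
same set of neighbours. The second class includes the complete bipartite graphs
$K_{m,n}$ with $m\geq4$.
\end{example}

We now turn to trees. The \emph{branches} at a vertex $v$ of a tree $T$ are the
components of $T-v$, each rooted at its neighbour of $v$. They are compared as
rooted trees.

Recall from \cite{Bic04} that the free wreath product $G\wr_*\Sp_m$ is defined as
follows. Its $\Cst$-algebra is generated by $m$ copies
$\nu_1(\C(G)),\dots,\nu_m(\C(G))$ of $\C(G)$ and an $m\times m$ magic unitary
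$(p_{ij})$, subject to the relations that $\nu_i(\C(G))$ commutes with $p_{ij}$ for
all $i,j$. We use two facts about trees from \cite{DKRSZ}; see also \cite{Meu23}.
\begin{enumerate}
\item[(T1)] The quantum automorphism group of a tree is that of the rooted tree
obtained by rooting it at its centre. If the centre is an edge, one first
subdivides this edge.
\item[(T2)] Suppose that the branches at the root of a rooted tree consist of
$m_i$ copies of $T_i$, $1\leq i\leq r$, where the rooted trees $T_i$ are pairwise
non-isomorphic. Then its quantum automorphism group is the free product of the
quantum groups $\Qaut(T_i)\wr_*\Sp_{m_i}$.
\end{enumerate}
Here the quantum automorphisms of a rooted tree are required to fix the root.

\begin{lemma}\label{lem:wreath}
If $\C(G)$ is weakly semiprojective and $m\leq3$, then $\C(G\wr_*\Sp_m)$ is weakly
semiprojective.
\end{lemma}

\begin{proof}
For $m\leq3$, the algebra $R_0=\C(\Sp_m)$ is finite dimensional. Let
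$L_i\cong\mathbb C^m$ be the unital subalgebra spanned by the $i$-th row of
$(p_{ij})$, and put
\[
R_i=R_{i-1}*_{L_i}(\C(G)\otimes L_i),\qquad1\leq i\leq m,
\]
the full amalgamated free product. Comparing universal properties shows that
$R_m\cong\C(G\wr_*\Sp_m)$. By Lemma \ref{lem:perm} and induction, each $R_i$ is weakly
semiprojective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Clearly (1) implies (2). If some vertex has four isomorphic branches, then
Proposition \ref{prop:graph} applies, with $Y\times K$ the union of these branches.
So (2) implies (3).

Assume (3), and root $T$ as in (T1). We apply (T2) repeatedly, descending from the
root. Each multiplicity $m_i$ that occurs counts isomorphic branches at a vertex
of $T$, or at the new root, which has only two neighbours. So all multiplicities
are at most $3$. The $\Cst$-algebra of a free product of quantum groups is the
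full unital free product of their $\Cst$-algebras. Induction on the height of the
rooted tree, using Lemma \ref{lem:wreath} and Lemma \ref{lem:perm}(3), now gives (1).
\end{proof}

\appendix
\section{}\label{app}

The following permanence properties are standard; see \cite{Bla85,Lor97}. We
recall the arguments in the form that matches Definition \ref{def:stable}.

\begin{lemma}\label{lem:perm}
\leavevmode
\begin{enumerate}
\item A finite dimensional $\Cst$-algebra $L$ is weakly semiprojective. If
$(\psi_k)$ and $(\psi'_k)$ are two lifts of the same $*$-homomorphism
$L\to Q(A_k)$, then there are unitaries $y_k\in A_k$ with $\|y_k-1\|\to0$ and
$\psi_k=y_k\psi'_k(\cdot)y_k^*$ for all large $k$.
\item If $A$ is weakly semiprojective, then so is $A\otimes\mathbb C^m$.
\item If $A$ and $A'$ are weakly semiprojective and $L$ is a common finite
dimensional unital subalgebra, then the full amalgamated free product $A*_LA'$ is
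weakly semiprojective.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) is the lifting of matrix units \cite{Lor97}. For the
second, integrate $\psi_k(z)\psi'_k(z)^*$ over the unitary group of $L$ with respect
to the Haar probability measure. The result intertwines $\psi'_k$ with $\psi_k$ and
tends to $1$. For large $k$, we take $y_k$ to be the unitary in its polar
decomposition.

For (2), let $\psi:A\otimes\mathbb C^m\to Q(A_k)$ be a unital $*$-homomorphism. Lift the
images of the minimal projections $e_j\in\mathbb C^m$ to projections $e_{j,k}\in A_k$
that add up to $1$. For each $j$, the map $a\mapsto\psi(a\otimes e_j)$ is a unital
$*$-homomorphism into $Q(e_{j,k}A_ke_{j,k})$. Lift these $m$ maps and add the lifts.

For (3), lift the restrictions of a given $*$-homomorphism to $A$ and to $A'$. By
(1), after conjugating the second lift by unitaries that tend to $1$, the two lifts
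agree on $L$ for large $k$. They then define a lift on $A*_LA'$.
\end{proof}

\end{document}
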